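\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs of two theorems of Matui \\ on full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the commutator subgroup of the topological
full group of a minimal subshift has exponential growth.
We also give a direct proof that the full group of an ergodic,
hyperfinite, measure-preserving equivalence relation has two topological
generators. It does not use Dye's uniqueness theorem, and any
transformation generating the relation can serve as one of the two.
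\end{abstract}

\section{Introduction}

This note concerns two full groups attached to a single transformation.
A Cantor minimal system $(X,\phi)$ consists of a Cantor set $X$ and a
homeomorphism $\phi$ all of whose orbits are dense.
Its topological full group $[[\phi]]$, defined by T. Giordano,
I. F. Putnam and C. F. Skau \cite{GPS}, is the group of homeomorphisms
$x\mapsto\phi^{j(x)}(x)$ with $j:X\to\Z$ continuous.
We call $j$ the cocycle of the homeomorphism.
The commutator subgroup $D([[\phi]])$ is finitely generated exactly when
$\phi$ is conjugate to a subshift \cite[Theorem 5.4]{M06}.
If $\phi$ is instead an ergodic automorphism of a non-atomic standard
probability space, then measurable cocycles give the full group $[E]$ of
the orbit equivalence relation $E$.

H. Matui \cite{M13} proved two theorems about these groups.
The first says that $D([[\phi]])$ contains the lamplighter group if and
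only if $\phi$ is not an odometer, and so has exponential growth whenever
it is finitely generated (see also the surveys \cite{Cor,Kat}).
The second says that $[E]$ has a dense subgroup with two generators,
where J. Kittrell and T. Tsankov \cite{KT} had needed three.
Matui deduced it from the structure of the topological full groups of
Sturmian shifts, a density theorem of \cite{KT} and the simplicity of $[E]$.
F. Le Ma\^{\i}tre \cite[Theorem 4.1]{LM16} gave a proof using the dyadic
odometer (see also \cite[Section 4]{CGL}).
The shortest proof we know of is due to A. Marks \cite{Marks}, who uses an
irrational rotation and the generation result \cite[Proposition 4.4]{KT}.
Each of these proofs treats a special transformation, and reaches the
general case through Dye's theorem \cite{Dye} that all ergodic
transformations are orbit equivalent.

We reprove both theorems.
In Section 2 we obtain the first
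(Theorem \ref{lamplighter} and Corollary \ref{exponential}).
As in \cite{M13}, which follows an idea of F. Dahmani, K. Fujiwara and
V. Guirardel \cite{DFG}, the lamplighter group is built from a first
return map and an involution.
The simplification is to induce on a non-periodic set.
A level set of the return time then serves as the lamp
(Lemma \ref{return}), so that we need neither a symbolic factor nor the
fact that systems induced from a non-odometer are non-odometers.

In Section 3 we obtain the second theorem (Theorem \ref{two}) by a
different route from the earlier proofs.
An identity between two cycles (Lemma \ref{cycle}) lets us trade an
involution for an element of any prime order without enlarging its
support. Countably many involutions with disjoint supports can therefore
be stored in a single element.
The device of recovering factors of coprime orders from their product is
taken from Le Ma\^{\i}tre \cite{LM14,LM16}.
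The argument uses no special model, and neither Dye's theorem nor the
results of \cite{KT}.
It shows that every ergodic $\phi$ belongs to a pair of topological
generators. This answers the existence part of \cite[Question 1.9]{LM16}
for ergodic transformations; as far as we know, it had been settled only
in rank one (see the remark after that question).

The following notation is used in both sections.
If $A$ and $\phi(A)$ are disjoint, $\sigma_A$ is the involution which
exchanges $x$ and $\phi(x)$ for every $x\in A$ and fixes all other points.
Thus $\phi\sigma_A\phi^{-1}=\sigma_{\phi(A)}$.
We say that $A$ is \emph{thin} if $A$, $\phi(A)$ and $\phi^2(A)$ are
pairwise disjoint.
Products of maps are composed from right to left.

\section{Growth of commutator subgroups}

Throughout this section $(X,\phi)$ is a Cantor minimal system, and
$\Z_m=\Z/m\Z$.
An odometer is a system conjugate to the addition of $1$ on
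$\varprojlim\Z_{m_n}$, where $m_n\mid m_{n+1}$ and $m_n\to\infty$.
The fibres of the projection to $\Z_{m_n}$ are its cells of level $n$.
We begin with two known facts about odometers
(compare \cite[Section 2]{M13}).

\begin{proposition}\label{odometer}
If $\phi$ is an odometer, then finitely generated subgroups of $[[\phi]]$
are virtually abelian, and $D([[\phi]])$ is not finitely generated.
\end{proposition}
\begin{proof}
The elements whose cocycles are constant on each cell of level $n$ form a
group $\Gamma_n$, which permutes these cells.
The kernel of this action has finite index, and it is abelian because it
acts on each cell by powers of $\phi^{m_n}$.
The groups $\Gamma_n$ increase to $[[\phi]]$, so every finitely generated
subgroup lies in one of them. This proves the first claim.

Suppose $m_n\geq3$, and let $W$ be a cell properly contained in a cell $C$
of level $n$. The commutator of $\sigma_W$ and $\sigma_{\phi(W)}$ moves
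the points of $W$ and fixes those of $C\setminus W$, so it is not in
$\Gamma_n$. Hence no $\Gamma_n$ contains $D([[\phi]])$.
\end{proof}

Call a set $U\subset X$ \emph{periodic} if $\phi^k(U)=U$ for some $k\geq1$.

\begin{lemma}\label{periodic}
If all clopen sets are periodic, then $\phi$ is an odometer.
\end{lemma}
\begin{proof}
Enumerate the clopen sets. The translates of the first $n$ of them
generate a finite partition $\mathcal P_n$.
By minimality $\phi$ permutes its atoms in a single cycle, say of length
$m_n$. Fix $z\in X$, and give the label $i\in\Z_{m_n}$ to the atom
containing $\phi^i(z)$.
The partitions are successively finer and separate points.
So $m_n\mid m_{n+1}$, $m_n\to\infty$, and the labels define a continuous
equivariant injection $X\to\varprojlim\Z_{m_n}$.
Its image is closed and contains the dense subgroup $\Z$, so it is onto.
\end{proof}

For a non-empty clopen set $U$, let $h:U\to\N$ be the first return time
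and let $\psi(x)=\phi^{h(x)}(x)$ be the first return map.
The function $h$ is continuous, and $\psi$ is a minimal homeomorphism of
$U$, its orbits being the intersections of the $\phi$-orbits with $U$.

\begin{lemma}\label{return}
If $U$ is not periodic, then some level set $O$ of $h$ has infinitely many
translates under $\psi$.
\end{lemma}
\begin{proof}
Otherwise, as $h$ takes finitely many values, $h\circ\psi^q=h$ for some
$q\geq1$. Then $h+h\circ\psi+\dots+h\circ\psi^{q-1}$ is continuous and
$\psi$-invariant, hence equal to a constant $k$.
This gives $\phi^k(U)=\psi^q(U)=U$.
\end{proof}

Put $R=\Z_2[t,t^{-1}]$. The lamplighter group is $L=R\rtimes\Z$, where
$1\in\Z$ acts as multiplication by $t$.
It is generated by $(0,1)$ and $(1,1)$. It has exponential growth, since
the products of $n$ factors from this pair are the $2^n$ elements
$(f,n)$ with $f$ a polynomial of degree less than $n$.

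\begin{theorem}[{\cite[Theorem 2.4]{M13}}]\label{lamplighter}
For a Cantor minimal system $(X,\phi)$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is not an odometer.
\item $L$ embeds in $D([[\phi]])$.
\item $L$ embeds in $[[\phi]]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) implies (3). Since $L$ is not virtually abelian,
(3) implies (1) by Proposition \ref{odometer}.

Assume (1). Lemma \ref{periodic} gives a non-periodic clopen set.
Cut it into finitely many thin clopen pieces. One of them, say $U$, is
not periodic. Take $\psi$ and $O$ from Lemma \ref{return}.

The clopen subsets of $U$ form an $R$-module, with symmetric difference
as addition and with $t$ acting as $\psi$.
The submodule $RO$ is infinite, whereas every proper quotient of $R$ is
finite. Hence $fO\neq\emptyset$ for all non-zero $f\in R$.

Extend $\psi$ by the identity to an element of $[[\phi]]$, and set
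\[
r=\psi\cdot(\phi\psi\phi^{-1})\cdot(\phi^2\psi^{-2}\phi^{-2}).
\]
This element is trivial in the abelianization, so $r\in D([[\phi]])$.
As $U$ is thin, $r(x)=\psi(x)$ and $r(\phi(x))=\phi(\psi(x))$ for $x\in U$.
In particular $r$ has infinite order, and for clopen $V,W\subset U$ we have
\[
r\sigma_Vr^{-1}=\sigma_{tV},\qquad \sigma_V\sigma_W=\sigma_{V+W}.
\]
Therefore $(f,k)\mapsto\sigma_{f(1+t)O}\,r^k$ is a homomorphism from $L$
to $[[\phi]]$. If $(f,k)$ is in its kernel, then $r^{2k}=1$, so $k=0$;
then $f(1+t)O=\emptyset$, so $f=0$.
The image is generated by $r$ and the commutator
$\sigma_{(1+t)O}=\sigma_Or\sigma_O^{-1}r^{-1}$, and thus lies in
$D([[\phi]])$.
\end{proof}

\begin{corollary}[{\cite[Corollary 2.5]{M13}}]\label{exponential}
Whenever $D([[\phi]])$ is finitely generated, in particular for every
infinite minimal subshift, its growth is exponential.
\end{corollary}
\begin{proof}
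Proposition \ref{odometer} excludes odometers, so $D([[\phi]])$ contains $L$.
\end{proof}

\section{Generators of measurable full groups}

Let $E$ be a countable, measure-preserving, ergodic and hyperfinite
equivalence relation on a non-atomic standard probability space $(X,\mu)$.
Hyperfiniteness means that $E$ is the orbit relation of an automorphism
$\phi$ (see \cite[Theorem 6.6]{KM} for the equivalent definitions).
We fix any such $\phi$; it is ergodic, and hence aperiodic.
All sets and maps are Borel, and null sets are ignored.

The group $[E]$ consists of the bijections which map every orbit to
itself, and it carries the bi-invariant metric
$d(f,g)=\mu(\{x\mid f(x)\neq g(x)\})$.
It is separable, because passing to cocycles embeds it isometrically in
the space of measurable functions $X\to\Z$.
We write $t([E])$ for the least number of elements generating a dense
subgroup.
We use one elementary consequence of ergodicity \cite[Lemma 7.10]{KM}:
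if $\mu(A)=\mu(A')$, then there is a bijection $A\to A'$ which keeps every
point in its orbit.

\subsection{Involutions from cycles}

\begin{lemma}\label{cycle}
Let $A$ be thin and let $p\geq2$.
There exists $c\in[E]$, supported in $A\cup\phi(A)$, such that $c^p=1$ and
$\sigma_A\in\langle\phi,c\rangle$.
\end{lemma}
\begin{proof}
Put $m=p-1$. Divide $A$ into $m$ sets of equal measure, and match the
first with each of the others inside orbits.
This partitions $A$ into $m$-tuples $(x_0,\dots,x_{m-1})$, each contained
in one orbit. Extend each tuple by setting $x_{m+i}=\phi(x_i)$ for
$i=0,1,\dots,m$; in particular $x_{2m}=\phi^2(x_0)$.
Since $A$ is thin, the extended tuples are pairwise disjoint and have
$2m+1$ distinct entries.

Let $c$ act on every tuple as the $p$-cycle $(x_0\ x_1\ \cdots\ x_m)$, and
trivially elsewhere. Then $b=\phi c\phi^{-1}$ acts as
$(x_m\ x_{m+1}\ \cdots\ x_{2m})$, and so $cb$ adds $1$ to the index modulo
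$2m+1$. It follows that $(cb)^mb$ sends
\[
x_i\mapsto x_{i+m}\quad(0\leq i<m),\qquad
x_i\mapsto x_{i-m}\quad(m\leq i<2m),\qquad
x_{2m}\mapsto x_{2m}.
\]
That is, $\sigma_A=(cb)^mb$.
\end{proof}

\subsection{Topological generators}

The next proposition is the classical approximation by permutations of
Kakutani towers, carried out over disjoint bases.

\begin{proposition}\label{towers}
Every thin set $B$ of positive measure has a countable partition
$A_1,A_2,\dots$ such that $\phi,\sigma_{A_1},\sigma_{A_2},\dots$ generate a
dense subgroup of $[E]$.
\end{proposition}
\begin{proof}
Divide $B$ into sets $B_1,B_2,\dots$ of positive measure; then
$\mu(B_n)\to0$. Let $f_1,f_2,\dots$ list a countable dense subset of $[E]$,
each element appearing infinitely often.

The visits to $B_n$ cut every orbit into finite blocks
$\{x,\phi(x),\dots,\phi^{h-1}(x)\}$, where $x\in B_n$ and $h$ is its return
time to $B_n$. Define $g_n\in[E]$ by permuting each block as follows.
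It agrees with $f_n$ at the points which $f_n$ keeps in the block, and it
sends the remaining points, in increasing order, to the remaining
positions.
If $f_n$ takes a point $y$ out of its block by a jump of length at most
$M$, then $\phi^i(y)\in B_n$ for some $|i|\leq M$. So, with $j_n$ the
cocycle of $f_n$,
\[
d(f_n,g_n)\leq\mu(\{|j_n|>M\})+(2M+1)\mu(B_n)\qquad\text{for every }M\in\N.
\]
Thus $g_n\to f$ along any subsequence on which $f_n$ is a fixed element
$f$. Hence $\{g_n\mid n\in\N\}$ is dense.

Partition each $B_n$ according to the length $h$ of the block and the
permutation of $\{0,\dots,h-1\}$ induced on it by $g_n$.
Let $A_1,A_2,\dots$ be all the resulting pieces, for all $n$.
On the tower $A\cup\dots\cup\phi^{h-1}(A)$ over a piece $A\subset B_n$, the
map $g_n$ is a single permutation of the levels.
Adjacent transpositions generate the symmetric group, so this permutation,
extended by the identity, is a product of elements
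$\phi^i\sigma_A\phi^{-i}$.
The towers over the pieces of $B_n$ partition $X$, and therefore $g_n$ is a
limit of elements of $\langle\phi,\sigma_{A_1},\sigma_{A_2},\dots\rangle$.
\end{proof}

\begin{theorem}\label{two}
There exists $u\in[E]$ such that $\langle\phi,u\rangle$ is dense in $[E]$.
Consequently $t([E])=2$, as in \cite[Theorem 3.2]{M13}.
\end{theorem}
\begin{proof}
Since $\phi$ is aperiodic, there is a thin set $B$ of positive measure.
Partition it as in Proposition \ref{towers}.
Apply Lemma \ref{cycle} to $A_k$ and the $k$-th prime $p_k$ to obtain $c_k$.
The sets $A_k\cup\phi(A_k)$ are pairwise disjoint, so we may define
\[
u=\prod_k c_k\in[E].
\]
Given $k\leq N$, choose an integer $e$ with $e\equiv1\pmod{p_k}$ and
$e\equiv0\pmod{p_i}$ for all other $i\leq N$. Then
\[
d(u^e,c_k)\leq2\sum_{i>N}\mu(A_i),
\]
which tends to $0$ as $N\to\infty$.
So the closure of $\langle\phi,u\rangle$ contains every $c_k$, hence every
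$\sigma_{A_k}$, and hence all of $[E]$.

Finally, one element does not suffice: the closure of a cyclic group is
abelian, while $\sigma_B$ and $\sigma_{\phi(B)}$ do not commute.
\end{proof}

\end{document}
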